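# Counting roots and left eigenvalues over the quaternions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Eilenberg–Niven (1944) and Wood (1985) say that a monic quaternionic polynomial has a root and that a quaternionic matrix has a left eigenvalue. We determine how many there can be. The maximal number of simple roots of a monic polynomial of degree $d$ is exactly $d^2(d^2-2d+2)$. For two-sided polynomials $\sum a_{j\nu}q^jb_{j\nu}$ it is exactly $6d^2-11d+6$. We characterize the sets that are left spectra, and show that the largest finite left spectrum of an $n\times n$ matrix has order $n^4$. A Gaussian $n\times n$ matrix has on average $(2/35+o(1))n^2$ left eigenvalues, with an explicit limiting density.

## 1. Introduction

A *polynomial* over $\mathbb H$ is a finite sum of words $a_0qa_1\cdots qa_j$. Since $\bar q=-\frac12(q+\mathbf iq\mathbf i+\mathbf jq\mathbf j+\mathbf kq\mathbf k)$, the polynomials of degree at most $d$ give exactly the real polynomial maps of degree at most $d$. The same is true for the octonions $\mathbb O$.

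A polynomial is *monic of degree $d$* if it is $q^d$ plus terms of lower degree. A root is *simple* if the real derivative there is invertible. By Sard's theorem, almost every polynomial has only simple roots.

A *left eigenvalue* of $A\in\mathbb H^{n\times n}$ is a quaternion $\lambda$ such that $Ax=\lambda x$ for some $x\ne0$. The set of these is the *left spectrum* $\sigma_\ell(A)$.

### Previous results

Monic polynomials have roots over $\mathbb H$ [EN] and over $\mathbb O$ [J]. If all coefficients are on one side, there are at most $d$ isolated roots [GM]. Janovská and Opfer [JO] showed that two-sided polynomials can have more roots than this.

Let $M_d$ be the maximal number of simple roots of a monic quaternionic polynomial of degree $d$. Laniewski [L] proved that $M_2=8$ and that, for even $d$,
$$d(d-1)(d^2-2d+3)\le M_d\le d^4 .$$
For example, $132\le M_4\le256$. The exact value was left open.

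Left spectra are nonempty by Wood's theorem [Wo]; see [Z] for a survey. For $n=2$ a left spectrum is one point, two points or a 2-sphere [HS]. For $n=3$ there are partial results [MP]. Sebek [S] recently found numerical examples with more than $n$ isolated left eigenvalues, which he describes as non-generic. He notes that the possible geometries and cardinalities have not been classified. An upper bound $O(n^4)$ for finite left spectra follows from Milnor's general estimate [M]. We know of no earlier superlinear lower bound.

### New results

**Theorem 1.** *Let $\mathbb K=\mathbb H$ or $\mathbb O$, let $m+1=\dim_{\mathbb R}\mathbb K$, and let $d\ge2$. A monic polynomial of degree $d$ over $\mathbb K$ has at most*
$$M=d\sum_{j=0}^{m}(d-1)^j$$
*simple roots. There is one with exactly $N$ roots, all simple, if and only if $N\in\{d,d+2,\dots,M\}$. In particular,*
$$M_d=d^2(d^2-2d+2).$$

Thus $M_3=45$, $M_4=160$ and $M_5=425$.

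**Theorem 2.** *For every $d\ge1$, the maximal number of simple roots of a two-sided quaternionic polynomial $\sum_{j=0}^d\sum_\nu a_{j\nu}q^jb_{j\nu}$ is $6d^2-11d+6$.*

Identify $\mathbb H\cup\{\infty\}$ with $S^4\subset\mathbb R^5$ by $\lambda\mapsto(2\lambda,|\lambda|^2-1)/(|\lambda|^2+1)$.

**Theorem 3.**

(a) *A set $Z\subset\mathbb H$ is the left spectrum of some quaternionic matrix if and only if it is a nonempty real algebraic subset of $S^4$.*

(b) *The largest cardinality $L_n$ of a finite left spectrum of an $n\times n$ matrix satisfies*
$$\lfloor (n+4)/8\rfloor^4\le L_n\le n^4 .$$
*The upper bound holds for the number of connected components of every left spectrum. The lower bound holds for every matrix in a nonempty open set.*

For instance, (a) and polynomial approximation show that every closed smooth hypersurface in $\mathbb H$ is a left spectrum after a small isotopy.

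A *standard Gaussian quaternion* has four independent $N(0,1)$ coordinates.

**Theorem 4.** *Let $A\in\mathbb H^{n\times n}$ have independent standard Gaussian entries. Then $\sigma_\ell(A)$ is almost surely finite, and for every Borel set $U\subset\mathbb H$,*
$$\lim_{n\to\infty}\frac1{n^2}\,\mathbf E\,\#\Big(\sigma_\ell\big(\tfrac{A}{2\sqrt n}\big)\cap U\Big)=\frac1{2\pi^2}\int_U(1-|\lambda|^2)_+^{3/2}\,d\lambda .$$
*In particular, $\mathbf E\,\#\sigma_\ell(A)\sim\frac2{35}n^2$.*

Theorems 1 and 2 count simple roots only. We do not determine the maximal root count for an arbitrary leading word, or the best constants in Theorem 3(b).

## 2. Two lemmas

A solution of a square system of equations is *nondegenerate* if the Jacobian there is invertible. Any finite set of nondegenerate solutions persists under small perturbations. So in proving an upper bound we may assume that the coefficients are generic.

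The first lemma is a variant of the tensor eigenvector count of [CS] and of the Chern class computation in [L].

**Lemma 5.** *Let $f:\mathbb C^k\to\mathbb C$ and $G,\Lambda:\mathbb C^k\to\mathbb C^k$ be polynomial maps of degrees at most $\delta$, $r$ and $1$ respectively, with $\delta\ge1$. The system*
$$f(u)=0,\qquad G(u)=t\Lambda(u)$$
*has at most $\delta(1+r+\dots+r^{k-1})$ nondegenerate solutions $(u,t)\in\mathbb C^{k+1}$.*

*Proof.* Perturb and homogenize. We may assume that $f$ defines a smooth hypersurface $Y\subset\mathbb P^k$ of degree $\delta$ on which $\Lambda$ does not vanish. The cokernel $E$ of $\Lambda:\mathcal O_Y(-1)\to\mathcal O_Y^k$ is then a bundle of rank $k-1$. Its Chern classes are $c_j(E)=H^j$, where $H$ is the hyperplane class.

The map $G$ gives a section of $E(r)$, and distinct solutions give distinct zeros of this section. Such sections generate $E(r)$. Hence for generic $G$ the number of zeros is
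$$\int_Yc_{k-1}(E(r))=\sum_{j=0}^{k-1}\int_Yc_j(E)(rH)^{k-1-j}=\delta\sum_{j=0}^{k-1}r^j.\qquad\square$$

Write $q=x+v$ with $x$ real and $v\in\mathbb R^m$ imaginary. Put $y^2=|v|^2$ and $z=x+iy$. Then
$$q^j=\alpha_j(x,y)+\beta_j(x,y)\,v,\qquad \alpha_j=\operatorname{Re}z^j,\quad \beta_j=\frac{\operatorname{Im}z^j}{y}. \tag{1}$$
Both $\alpha_j$ and $\beta_j$ are polynomials in $x$ and $y^2$. The curve $\beta_d=0$ consists of the $d-1$ lines through $0$ at angles $\pi j/d$, $0<j<d$. The curve $\alpha_d=0$ consists of the $d$ lines through $0$ at angles $\pi(j+\frac12)/d$.

The second lemma is a conjugation-symmetric form of Wilmshurst's extremal harmonic polynomial [Wi].

**Lemma 6.** *For each $d\ge1$ there is a monic real polynomial $p$ of degree $d$ with $d$ distinct positive roots, such that the curves $\operatorname{Re}p(z)=0$ and $\beta_d=0$ cross transversally at $d(d-1)/2$ points with $y>0$. The map*
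$$h_d(z)=\operatorname{Re}p(z)+i\operatorname{Im}z^d$$
*has exactly $d^2$ zeros in $\mathbb C$, all simple, and $h_d(0)\ne0$.*

*Proof.* Start with $p=(z-1)^d$. The two curves are $d$ lines through $1$ and $d-1$ lines through $0$. No two of these lines are parallel, and none is the real axis. They give $d(d-1)$ distinct transversal crossings off the axis, half of them with $y>0$.

These crossings persist when $p$ is perturbed to have $d$ distinct real roots near $1$. At each such root $x$, the derivative of $h_d$ is $\operatorname{diag}(p'(x),dx^{d-1})$, which is invertible. So $h_d$ has $d^2$ simple zeros. Its two leading forms are coprime, and Bézout's theorem excludes further zeros. $\square$

## 3. Proof of Theorem 1

Put $r=d-1$.

**Upper bound.** By (1), a monic polynomial has real part $f(x,v)$ of degree $d$ and imaginary part $\beta_dv+g(x,v)$, where $\deg g\le r$. Apply Lemma 5 with
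$$k=m+1,\qquad u=(x,v),\qquad \Lambda=(1,v),\qquad G=(\beta_d,-g).$$
The equation $G=t\Lambda$ says that $t=\beta_d$ and $\beta_dv+g=0$. Simple roots therefore give nondegenerate solutions, and there are at most $d(1+r+\dots+r^m)=M$ of them.

**Attainment.** We split spheres of roots by a gradient, as in [L]. Lemma 6 supplies enough spheres to reach the upper bound.

Kozhasov [K, Proposition 1] proved that there is a real form $W$ of degree $d$ on $\mathbb R^m$ whose restriction to $S^{m-1}$ is a Morse function with $2(1+r+\dots+r^{m-1})$ critical points. Take $p$ from Lemma 6, put $a(x,y)=\operatorname{Re}p(z)$, and consider the monic polynomial
$$P_\varepsilon(q)=a(x,y)+\beta_d(x,y)\,v+\varepsilon\nabla W(v).$$

The $d$ real roots of $p$ are roots of $P_\varepsilon$. The derivative there is block diagonal, with blocks $p'(x)$ and $dx^rI+O(\varepsilon)$. So they are simple for small $\varepsilon$.

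Off the real axis, write $v=yJ$ with $y>0$ and $J\in S^{m-1}$. Split $P_\varepsilon$ into its real part, its component along $J$, and its component tangent to the sphere. Divide the last two by $y$ and $\varepsilon y^r$ respectively. For $\varepsilon\neq0$, the equation $P_\varepsilon=0$ becomes
$$a(x,y)=0,\qquad \beta_d(x,y)+\varepsilon d\,y^{r-1}W(J)=0,\qquad \nabla_{S^{m-1}}W(J)=0 .$$
At $\varepsilon=0$ this system has
$$\frac{dr}2\cdot2(1+r+\dots+r^{m-1})=M-d$$
nondegenerate solutions. They persist for small $\varepsilon\ne0$, so $P_\varepsilon$ has $M$ simple roots. After subtracting a small regular value, all roots are simple. By the upper bound there are exactly $M$.

**Possible counts.** By (1), $q^d-\mathbf i$ has exactly $d$ roots, all in $\mathbb R+\mathbb R\mathbf i$. The Jacobian at each is $|dz^{d-1}|^2\beta_d^{m-1}$, which is positive because $m$ is odd. Every monic polynomial is properly homotopic to this one, and so has Brouwer degree $d$. If it has $N$ roots, all simple, then $N\ge d$ and $N\equiv d\pmod2$.

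It remains to show that no value is skipped. Let $\mathcal G$ be the vector space of polynomial maps of degree less than $d$, and let
$$X=\{(g,q):q^d+g(q)=0\}.$$
Solving for the constant term identifies $X$ with a vector space of the same dimension as $\mathcal G$. The projection $\pi:X\to\mathcal G$ is a proper polynomial map whose critical points are the non-simple roots.

Let $D$ be its set of critical values. Both $D$ and $\pi^{-1}(D)$ are semialgebraic of positive codimension, since the Jacobian of $\pi$ is not identically zero. By semialgebraic stratification, we can delete from $D$ a closed set $D_0$ of codimension at least two in $\mathcal G$ so that $D'=D\setminus D_0$ has these properties:

- $D'$ and $\pi^{-1}(D')$ are smooth analytic hypersurfaces;
- $\pi^{-1}(D')\to D'$ is a finite covering by local diffeomorphisms;
- the vanishing order of the Jacobian is locally constant on $\pi^{-1}(D')$.

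At each point $(g,q)$ over $D'$, the map then has local form $(u,s)\mapsto(u,\pm s^l)$. If $l\ge2$, the image of $d\pi$ is the hyperplane $T_gD'$. This image contains every $\dot g\in\mathcal G$ with $\dot g(q)=0$.

Since $\mathcal G$ contains all affine maps, the subspaces $\{\dot g(q)=0\}$ and $\{\dot g(q')=0\}$ span $\mathcal G$ whenever $q\ne q'$. So at most one point over $g$ has $l\ge2$. Crossing $D'$ therefore changes the number of roots by $0$ or $\pm2$.

Join $q^d-\mathbf i$ to the extremal polynomial by a path that avoids $D_0$ and is transverse to $D'$. Every value $d,d+2,\dots,M$ occurs along it, off $D$. $\square$

## 4. Proof of Theorem 2

Every real linear map of $\mathbb H$ is a sum of maps $q\mapsto aqb$. So the two-sided polynomials are the maps
$$P(q)=\text{const}+\sum_{j=1}^dT_j(q^j)$$
with $T_j$ real linear. The case $d=1$ is clear. Let $d\ge2$ and $r=d-1$. The asserted maximum is $1+r+6r^2$.

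**Upper bound.** Fix $N$ simple roots. After a perturbation, none of them is real and $T_d$ is invertible. Composing with $T_d^{-1}$, we may assume $T_d=I$.

Let $T'$ be the block $\operatorname{Im}\mathbb H\to\operatorname{Im}\mathbb H$ of $T_{d-1}$. We may also assume that $T'$ has no complex eigenvector $v$ with $v\cdot v=0$. This condition is Zariski open, and it holds for $\operatorname{diag}(1,2,3)$.

By (1), $P=\mathbf c(x,y)+\mathbf M(x,y)v$. The vector $\mathbf c$ has degree $d$ and leading form $(\alpha_d,0,0,0)^T$. The $4\times3$ matrix $\mathbf M$ has degree $r$ and leading form $\binom{0}{\beta_dI}$. Each of the $N$ roots gives two nondegenerate solutions $(x,\pm y,v)\in\mathbb C^5$ of
$$\mathbf c+\mathbf Mv=0,\qquad v\cdot v=y^2 .$$

Compactify $\mathbb C^5$ to $\mathbb P^5$, with homogenizing coordinate $w$, and blow up the plane $w=x=y=0$. The resulting variety $X$ maps to $\mathbb P^2$ by $[w:x:y]$. Let $H$ and $R$ be the pullbacks of the hyperplane classes of $\mathbb P^5$ and $\mathbb P^2$. Then
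$$R^3=0,\qquad H^5=H^4R=H^3R^2=1 .$$

Regard $w,x,y$ as sections of $\mathcal O(R)$, and let the section $\eta$ of $\mathcal O(H-R)$ define the exceptional divisor. The map to $\mathbb P^5$ is $[\eta w:\eta x:\eta y:v]$. After homogenizing $\mathbf c$ and $\mathbf M$, our equations become
$$\eta\,\mathbf c+\mathbf Mv=0,\qquad v\cdot v-\eta^2y^2=0. \tag{2}$$
They form a section of the globally generated bundle $\mathcal V=\mathcal O(H+rR)^4\oplus\mathcal O(2H)$. Its top Chern number is
$$2H(H+rR)^4=2(1+4r+6r^2).$$

Over each of the $r$ points $w=\beta_d=0$ of $\mathbb P^2$, the zero set of (2) contains the conic $Z=\{\eta=0,\ v\cdot v=0\}$. At these points $\alpha_d\ne0$ and $\beta_{d-1}\ne0$. Along $Z$, the differentials of (2) have the form
$$\alpha_d\,d\eta+(\ast)\,dw,\qquad v\,d\beta_d+\beta_{d-1}T'v\,dw,\qquad 2v\cdot dv .$$
They have rank four, because $v$ and $T'v$ are linearly independent. Thus $Z$ is a smooth connected component of the zero scheme.

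By the excess intersection formula [F, §9.1], $Z$ contributes $\deg\mathcal V|_Z-\deg N_{Z/X}$ to the top Chern number. We have $H\cdot Z=2$ and $R\cdot Z=0$, and $Z$ is a complete intersection of divisors of classes $R,R,H-R,2H$. So it contributes $12-6=6$.

Each nondegenerate solution contributes $1$. Every other component contributes a nonnegative amount, since $\mathcal V$ is globally generated [F, §§12.1–12.2]. Hence
$$2N+6r\le2(1+4r+6r^2),$$
which is the asserted bound.

**Attainment.** Choose generic real numbers $s_0,\dots,s_3$. Choose a monic real polynomial $p$ with $d$ distinct real roots, none equal to any $s_l$. Put
$$a=\operatorname{Re}p(z),\qquad b_0=\beta_r(x-s_0,y),\qquad b_l=\beta_d(x-s_l,y)\quad(l=1,2,3),$$
and define
$$P=\big(a+Kb_0(v_1+v_2+v_3),\ b_1v_1,\ b_2v_2,\ b_3v_3\big).$$
The components are linear combinations of the coordinates of $p(q)$, $(q-s_0)^r$ and $(q-s_l)^d$. So $P$ is two-sided.

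Any two of the curves $b_1=0$, $b_2=0$, $b_3=0$ cross transversally at $r(r-1)$ points, all with $y\ne0$. By genericity, the third curve and $b_0=0$ avoid these crossings. Take $K$ large, so that in particular
$$|a|<K|b_0y|\quad\text{at every crossing.} \tag{3}$$
We find three kinds of roots.

1. *All $v_l$ vanish.* The real roots of $p$ give $d$ roots. No $b_l$ vanishes there.

2. *Exactly one $v_l$ is nonzero.* Write $v_l=y\in\mathbb R$. The first component of $P$ is $\operatorname{Re}p(z)+K\operatorname{Im}(z-s_0)^r$. Restrict it to one of the $r$ lines of $b_l=0$. The first summand has degree exactly $d$. The second has $r$ simple real zeros, since the line misses $s_0$ and $\gcd(r,d)=1$. For large $K$, the sum has $r$ simple real zeros near these and one more far away. None has $y=0$, because $p(s_l)\ne0$. None is a crossing, by (3). This gives $3rd$ roots.

3. *Exactly two coordinates $v_l,v_{l'}$ are nonzero.* At a crossing $b_l=b_{l'}=0$ with $y>0$, solve
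$$v_l^2+v_{l'}^2=y^2,\qquad v_l+v_{l'}=-a/(Kb_0).$$
By (3) there are two transversal solutions, and both have $v_lv_{l'}\ne0$. This gives $3r(r-1)$ roots.

At each of these roots, exactly one factor of each product $b_lv_l$ vanishes. Dividing by the other factors leaves the nondegenerate systems just solved, so the roots are simple. Their number is $d+3rd+3r(r-1)=1+r+6r^2$. $\square$

## 5. Proof of Theorem 3

**Necessity in (a), and the upper bound.** Represent quaternions by complex $2\times2$ matrices, and let $\Delta(\lambda)$ be the determinant of the resulting $2n\times2n$ matrix $A-\lambda I$. This is the Study determinant. It is real and nonnegative, and it vanishes exactly on $\sigma_\ell(A)$ [Z].

Expand it along the $n$ pairs of rows. Each $2\times2$ minor from such a pair is a linear combination of $1$, the four coordinates of $\lambda$, and $|\lambda|^2$. After division by $1+|\lambda|^2$, these six functions become affine functions on $S^4$. Hence
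$$F=\Delta(\lambda)/(1+|\lambda|^2)^n$$
is the restriction to $S^4$ of a real polynomial of degree at most $n$, and $F(\infty)=1$. So $\sigma_\ell(A)$ is algebraic in $S^4$. It is nonempty by Wood's theorem.

Suppose it has $b$ components. Add a small generic linear function to $F$. The result $\tilde F$ is a Morse function on $S^4$ with at least $b$ local minima. It also has at least $b-1$ critical points of index one and at least one maximum. All these points give nondegenerate solutions of $u\cdot u=1$, $\nabla\tilde F(u)=tu$. By Lemma 5,
$$2b\le2\sum_{j=0}^4(n-1)^j\le2n^4 .$$

**Realization.** We use a form of Higman's linearization trick. Say that a polynomial $P(\mu)$ is *computed in $n$ steps* if there are quaternions $c_{jl}$ and $c_l$ with
$$y_0=1,\qquad y_j=\mu\sum_{l=0}^{j-1}c_{jl}y_l\quad(1\le j\le n),\qquad P(\mu)=\sum_{l=0}^nc_ly_l .$$
Every polynomial can be computed in finitely many steps, by building each word from right to left.

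**Lemma 7.** *Suppose that $P$ is computed in $n$ steps and $P(0)\ne0$. Then there is an $n\times n$ matrix whose nonzero left eigenvalues are exactly the inverses of the roots of $P$. Those coming from simple roots persist under small perturbations of the matrix.*

*Proof.* We have $c_0=P(0)\neq0$. For $x=(x_1,\dots,x_n)^T$, put
$$x_0=-c_0^{-1}\sum_{l=1}^nc_lx_l,\qquad (Ax)_j=\sum_{l=0}^{j-1}c_{jl}x_l .$$
This defines a matrix $A$. The equation $Ax=\mu^{-1}x$ is equivalent to $x_j=y_j(\mu)x_0$ for all $j$. A nonzero solution has $x_0\ne0$ and $P(\mu)x_0=\sum_{l\ge0}c_lx_l=0$, so $P(\mu)=0$. Conversely, if $P(\mu)=0$, then $x_j=y_j(\mu)$ is a solution with $x_0=1$.

Triangular elimination reduces the square system $x=\mu Ax$, $x_0=1$ to $P(\mu)=0$. So simple roots give nondegenerate solutions, which persist. $\square$

**Sufficiency in (a).** Let $Z\subset\mathbb H$ be nonempty and algebraic in $S^4$. Taking a sum of squares, write it as the zero set on $S^4$ of one real polynomial $F$, of degree $k$. Then $F(\infty)\ne0$. Pick $c\in Z$ and put
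$$P(\mu)=\big(|\mu|^2+|1+c\mu|^2\big)^k\,F(c+\mu^{-1}).$$
For $\lambda=c+\mu^{-1}$ we have
$$|\mu|^2\,(1,\lambda,|\lambda|^2)=(|\mu|^2,\ c|\mu|^2+\bar\mu,\ |1+c\mu|^2).$$
So $P$ is a polynomial, and $P(0)=F(\infty)\ne0$. Lemma 7 gives a matrix $A$ whose nonzero left eigenvalues form the set $(Z-c)\setminus\{0\}$. The matrix $(A\oplus0)+cI$ has left spectrum $Z$.

**The lower bound.** Let $k=\lfloor(n+4)/8\rfloor$, which we may assume is positive. Write $\mu=z+u\mathbf j$ with $z,u\in\mathbb C$, and put
$$P(\mu)=h_k(z)+h_k(u)\mathbf j .$$
By Lemma 6, $P$ has exactly $k^4$ roots, all simple, and $P(0)\ne0$. We have
$$z=\tfrac12(\mu-\mathbf i\mu\mathbf i),\qquad u=-\tfrac12(\mu+\mathbf i\mu\mathbf i)\mathbf j,\qquad \bar z=-\mathbf jz\mathbf j,\qquad \bar u=-\mathbf ju\mathbf j .$$
So left multiplication by any of $z,u,\bar z,\bar u$ takes two steps. Also,
$$h_k(z)=\tfrac12\big(p(z)+z^k\big)+\tfrac12\big(p(\bar z)-\bar z^k\big)$$
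is a combination of $1,z,\dots,z^k,\bar z,\dots,\bar z^{k-1}$. Therefore $P$ is computed in $4(2k-1)\le n$ steps. Add idle steps if necessary and apply Lemma 7. $\square$

## 6. Proof of Theorem 4

In this section $\det$ is the determinant of a real linear map, and $g$ is a standard Gaussian quaternion independent of the other variables. Put $t=|\lambda|$.

### Step 1. The Kac–Rice formula

The restriction of $A-\lambda$ to the line $x\mathbb H$ defines a Gaussian section of a bundle of real rank $4n$ over $\mathbb{HP}^{n-1}\times\mathbb H$. By parametric transversality, its zeros are almost surely nondegenerate. They lie in a compact set, so they are finite in number. Every eigenspace is then a line, and the zeros correspond bijectively to the left eigenvalues.

Fix a unit vector $x$. The density of $Ax-\lambda x$ at $0$ is $(2\pi)^{-2n}e^{-t^2/2}$. The derivative of the section at a zero is
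$$(\xi,\mu)\mapsto(A-\lambda)\xi-\mu x,\qquad \xi\in x^\perp,\ \mu\in\mathbb H,$$
and $A|_{x^\perp}$ is independent of $Ax$. Left multiplication by a unit quaternion preserves the law of $A$, so we may take $\lambda=t$.

Put $k=n-1$. In the splitting $x\mathbb H\oplus x^\perp$,
$$(A-t)|_{x^\perp}=\binom{w}{C},\qquad C=G-tI,$$
where $w$ and $G$ are independent standard Gaussian matrices of sizes $1\times k$ and $k\times k$. Write $wC^{-1}=\rho\,\omega^*$ with $\rho>0$ and $\omega\in x^\perp$ a unit vector. By invariance under $\mathrm{Sp}(k)$, the vector $\omega$ is uniform and independent of $(\det C,\rho)$.

Up to sign, the Schur complement of $C$ in the derivative is $\mu\mapsto x^*\mu x-\rho\,\omega^*\mu x$. This map fixes $1$. Its determinant is therefore $\det(S-\rho Y)$, where $S$ and $Y$ act on $\operatorname{Im}\mathbb H$ by
$$S\mu=x^*\mu x,\qquad Y\mu=\operatorname{Im}(\omega^*\mu x).$$

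The volume of $\mathbb{HP}^{n-1}$ is $\pi^{2n-2}/(2n-1)!$. The Kac–Rice formula [AW, Chapter 6] gives the expected density of left eigenvalues at $\lambda$:
$$\varrho_n(t)=\frac{\gamma_kJ_k}{4\pi^2},\qquad \gamma_k=\frac{e^{-t^2/2}}{4^k(2k+1)!},\qquad J_k=\mathbf E\big[\det C\;|\det(S-\rho Y)|\big]. \tag{4}$$
Here $(x,\omega)$ is a uniform orthonormal pair, independent of $(\det C,\rho)$.

Write $x$ as a normalized Gaussian vector. By the law of large numbers, the sixteen vectors $\mathbf e\,x\,\mathbf e'$, with $\mathbf e,\mathbf e'\in\{1,\mathbf i,\mathbf j,\mathbf k\}$, are asymptotically orthonormal over $\mathbb R$. Up to sign, the entries of $S$ and $Y$ are the inner products of $x$ and $\omega$ with the nine vectors for which $\mathbf e,\mathbf e'\ne1$. Hence, as $n\to\infty$:

- $\|S\|\le1$, and $S\to0$ in probability;
- $2\sqrt n\,Y$ converges in law to a real standard Gaussian $3\times3$ matrix $\Gamma$, and each of its moments stays bounded.

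### Step 2. A recursion in the size

For any $k\ge1$, let $V_k$ be the real $4k$-dimensional volume factor of the map $\binom wC$. Let $\kappa_k$ be the squared modulus of the first coordinate of a unit normal to its image. Put $V_0=\kappa_0=1$. Since $\binom wC=\binom{wC^{-1}}{I}C$,
$$V_k=(1+\rho^2)^2\det C,\qquad \kappa_k=(1+\rho^2)^{-1}.$$

The last $k-1$ columns of $C$ form a matrix of the same kind with index $k-1$. Let $\delta$ be the distance from the first column of $C$ to their span. Then $\det C=V_{k-1}\delta^4$. Conditionally on those columns,
$$\delta\overset{\rm law}=\big|g-t\sqrt{\kappa_{k-1}}\big|. \tag{5}$$

The law of $C$ is invariant under conjugation by $\mathrm{Sp}(k)$. To find the law of $(\det C,\rho)$ we may therefore take $w=(\chi,0,\dots,0)$, where $\chi^2$ is an independent chi-square variable with $4k$ degrees of freedom. The first row of $C^{-1}$ has length $1/\delta$, so $\rho=\chi/\delta$. Consequently
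$$(V_k,\kappa_k)\overset{\rm law}=\Big(V_{k-1}(\delta^2+\chi^2)^2,\ \frac{\delta^2}{\delta^2+\chi^2}\Big), \tag{6}$$
$$J_k=\mathbf E\big[V_{k-1}\,\delta\,|\det(\delta S-\chi Y)|\big]. \tag{7}$$

### Step 3. Exact moments

Put $a_k=\mathbf EV_k$, $b_k=\mathbf EV_k\kappa_k$ and $c_k=\mathbf EV_k\kappa_k^2=\mathbf EV_{k-1}\delta^4$. For real $s$ we have $\mathbf E|g-s|^2=4+s^2$ and $\mathbf E|g-s|^4=24+12s^2+s^4$. So (5) and (6) give
$$\begin{aligned}c_k&=24a_{k-1}+12t^2b_{k-1}+t^4c_{k-1},\\ b_k-c_k&=4k(4a_{k-1}+t^2b_{k-1}),\\ a_k-2b_k+c_k&=4k(4k+2)a_{k-1}.\end{aligned}\tag{8}$$

Let $(\xi,\eta)$ have density proportional to $|\xi-\eta|e^{-(\xi+\eta)/4}$ on $(0,\infty)^2$. Put
$$\sigma=\xi+\eta,\qquad \nu=\xi\eta,\qquad \Pi=(\xi+t^2)(\eta+t^2)=t^4+t^2\sigma+\nu .$$
We claim that
$$c_k=\mathbf E\Pi^k,\qquad 12b_k=\mathbf E\sigma\Pi^k,\qquad 24a_k=\mathbf E\nu\Pi^k. \tag{9}$$
The first formula is a characteristic polynomial duality of the kind found in [NK]. We verify all three directly.

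The pair $(\sigma,\nu)$ has density proportional to $e^{-\sigma/4}$ on $0<\nu<\sigma^2/4$, $\sigma>0$. Hence
$$\mathbf E\,\sigma^i\nu^j=4^{i+j}\frac{(i+2j+2)!}{2(j+1)} .$$
This proves (9) for $k=0$. It also gives, for every polynomial $h(\sigma,\nu)$,
$$\begin{aligned}\mathbf E[(\sigma-12)h]&=4\,\mathbf E[\sigma h_\sigma+2\nu h_\nu],\\ \mathbf E[(\nu-4\sigma+24)h]&=\mathbf E\big[16\nu(h_{\sigma\sigma}+\sigma h_{\sigma\nu}+\nu h_{\nu\nu})+24\nu h_\nu\big].\end{aligned}$$
Both identities are checked on monomials. The second uses
$$(i+2j+3)(i+2j+4)-i(i-1)=2(j+2)(2i+2j+3).$$
With $h=\Pi^k$, they show that the expressions in (9) satisfy the last two lines of (8). They satisfy the first line because $\Pi^k=(\nu+t^2\sigma+t^4)\Pi^{k-1}$. This proves (9).

Let $\mathbf P_k$ be the law of $(\xi,\eta)$ weighted by $\nu^k$, and note that $\mathbf E\nu^k=4^k(2k+1)!$. Shifting $\xi$ and $\eta$ by $t^2$ in (9) gives
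$$\gamma_kc_k=\mathbf P_k(\xi>t^2,\ \eta>t^2),\qquad 24\gamma_ka_{k-1}=\mathbf E_k\Big[\Big(1-\frac{t^2}\xi\Big)_+\Big(1-\frac{t^2}\eta\Big)_+\Big].$$
Under $\mathbf P_k$, the variable $\sigma/4$ has law $\mathrm{Gamma}(2k+3)$ and $4\nu/\sigma^2$ has law $\mathrm{Beta}(k+1,1)$. So $\xi/4k$ and $\eta/4k$ tend to $1$ in probability.

Now put $t=2\sqrt n\,\tau$ with $\tau$ fixed, and let $k=n-l$ with $l\ge1$ fixed. We obtain
$$\gamma_kc_k\to1,\qquad 24\gamma_ka_{k-1}\to(1-\tau^2)^2\qquad\text{if }\tau<1, \tag{10}$$
and $\gamma_kc_k\to0$ if $\tau>1$. Markov's inequality for $\sigma^3$ gives an absolute constant $K$ with
$$\gamma_kc_k\le\mathbf P_k(\sigma>2t^2)\le\min(1,K\tau^{-6}). \tag{11}$$

### Step 4. The limiting law of $\delta$

Fix $\tau<1$. Let $\mathcal L_k$ be the law of $\delta$ under the probability weighted by $V_{k-1}/a_{k-1}$. By (10), for $k=n-l$ its fourth moment satisfies
$$c_k/a_{k-1}\to24(1-\tau^2)^{-2}. \tag{12}$$

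By (5) and (6), $\mathcal L_{k+1}$ is obtained as follows. Take $\delta$ with law $\mathcal L_k$ and an independent $\chi$. Reweight their law by $\big((\delta^2+\chi^2)/4k\big)^2$, and form
$$\Big|g-\frac{t\,\delta}{\sqrt{\delta^2+\chi^2}}\Big| .$$
By (12), the weight tends to $1$ in $L^1$, and $t/\sqrt{\delta^2+\chi^2}\to\tau$ in probability.

By tightness, every subsequence of the integers $n$ has a further subsequence along which $\mathcal L_{n-l}$ converges for every $l\ge1$. Let $D_l$ have the limiting law. Then $D_l\overset{\rm law}=|g-\tau D_{l+1}|$, and $\mathbf ED_l^4$ is bounded uniformly in $l$. Since $g$ is rotation invariant, iteration gives
$$D_1\overset{\rm law}=\big|g_0+\tau g_1+\dots+\tau^{L-1}g_{L-1}+\tau^LD_{L+1}\big|,$$
with independent standard Gaussian quaternions $g_j$. Let $L\to\infty$. It follows that $\mathcal L_{n-1}$ converges to the law of $|g|/\sqrt{1-\tau^2}$.

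### Step 5. Conclusion

Take $k=n-1$ and $\tau<1$, and expand the determinant in (7). The pair $(V_{k-1},\delta)$ is independent of $(S,\chi Y)$. By (12) and Step 1, the terms containing $S$ contribute $o(a_{k-1})$. Also $\chi Y\to\Gamma$ in law, with bounded moments. Step 4 and (12) now give
$$\frac{J_k}{a_{k-1}}\to\frac{\mathbf E|g|\cdot\mathbf E|\det\Gamma|}{\sqrt{1-\tau^2}}=\frac{\frac34\sqrt{2\pi}\cdot2\sqrt{2/\pi}}{\sqrt{1-\tau^2}}=\frac3{\sqrt{1-\tau^2}} .$$
With (4) and (10), this yields
$$\varrho_n(2\sqrt n\,\tau)\to\frac{(1-\tau^2)^{3/2}}{32\pi^2}\qquad(\tau<1).$$

For every $t$, formula (7) gives $J_k\le K'\,\mathbf E[V_{k-1}(1+\delta^4)]$ with an absolute constant $K'$. Since $a_{k-1}\le c_k$ by (8), we get $J_k\le2K'c_k$. So the density tends to $0$ for $\tau>1$. By (11), it is dominated by an integrable function on $\mathbb H$.

The rescaling by $2\sqrt n$ has Jacobian $16n^2$, and dominated convergence proves the limit formula. The total mass is
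$$\int_0^1\tau^3(1-\tau^2)^{3/2}\,d\tau=\frac2{35}.\qquad\square$$
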